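\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[A short proof of the Basu--Kettner estimate]
{A short proof of the Basu--Kettner estimate for sets defined by quadratic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^k$ be defined by $s$ inequalities $P_1\ge0,\ldots,P_s\ge0$ of degree at most two. We give a short proof that, over any coefficient field and for $0\le i\le k-1$,
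\[
\sum_{n\ge i}b_n(S)\le 1+\sum_{j=1}^{\min\{s,k-i\}}\binom{s}{j}\binom{k}{j-1}2^{j-1}.
\]
The estimate of Basu and Kettner follows by Pascal's rule. The proof stays in affine space and uses the defining polynomials themselves as Morse functions. It needs neither Smith theory, nor Alexander duality, nor the topology of complex complete intersections. For fixed $s$ it also lowers the exponent of $k$ from $s$ to $s-1$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of real algebraic geometry is how much homology a set given by polynomial inequalities can have. We fix an arbitrary coefficient field, and write $b_i(X)$ and $b_i(X,Y)$ for the dimensions of the singular homology groups $H_i(X)$ and $H_i(X,Y)$. We put $b(X)=\sum_i b_i(X)$. By classical work of Oleinik and Petrovskii \cite{OP}, Thom \cite{Thom} and Milnor \cite{Milnor}, a set $S\subset\R^k$ defined by $s$ weak inequalities of degree at most $d$ has $b(S)\le (O(sd))^k$.

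\subsection{The Case of Quadratic Inequalities}
When $d=2$ and $s$ is fixed, the growth in $k$ is only polynomial. Barvinok \cite{Barvinok} proved that $b(S)\le k^{O(s)}$, and Basu \cite{B03} deduced that $b_{k-\ell}(S)\le\binom{s}{\ell}k^{O(\ell)}$. Basu and Kettner then obtained the following explicit estimate, for $\Z_2$ coefficients.

\begin{theorem}[\cite{BK}]\label{the:BK}
Let $1\le s\le k$, and let $S\subset\R^k$ be defined by $P_1\ge0,\ldots,P_s\ge0$, where the $P_j$ are real polynomials of degree at most $2$. For $0\le i\le k-1$,
\[
b_i(S)\le\frac12\sum_{j=0}^{\min\{s,k-i\}}\binom{s}{j}\binom{k+1}{j}2^j .
\]
If $2\le s\le k/2$, this gives
\[
b_i(S)\le\frac12\,3^s\binom{k+1}{s}\le\frac12\left(\frac{3e(k+1)}{s}\right)^s .
\]
\end{theorem}

Their proof intersects $S$ with a ball, lifts it twice to a sphere, and perturbs the polynomials using Bertini's theorem. Alexander duality and Mayer--Vietoris inequalities lead to real projective varieties, and the Smith inequality leads from these to complex complete intersections, whose Betti numbers are estimated from a recurrence. Basu and Rizzie \cite{BR} later extended the approach through Smith theory to many other classes of sets. A second line of work \cite{AL,BPaR,Lerario} rests on a spectral sequence of Agrachev \cite{Agrachev}. In this way Lerario \cite{Lerario} proved the bound $(O(k))^{s-1}$ for real projective varieties given by $s$ quadratic \emph{equations}.

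\subsection{Brief Outline of the Proof}
We estimate the homology of the pair $(\R^k,S)$, imposing the inequalities one at a time. The Mayer--Vietoris sequence bounds the effect of the $t$-th inequality by the homology of the pairs $(Z,Z\cap\{P_t\ge0\})$, where $Z$ is the common zero set of some $r$ of the earlier polynomials. After a perturbation, $P_t$ is a Morse function on $Z$, and by B\'ezout's theorem it has at most $2^r\binom kr$ critical points there. Adding these numbers gives the bound. The perturbation also controls the behavior at infinity, so no bounding ball is added to the system. This is what lowers the exponent.

\begin{remark}
Most ingredients have appeared before. Morse theory is combined with B\'ezout's theorem in \cite{Thom,Milnor}. Splitting a set along a hypersurface, as in Lemma~\ref{lem:MV}, is standard; see \cite{BPR05}. The use of one defining function as a Morse function on the zero set of the others underlies the L\^e--Greuel formula \cite{Le,Greuel}. Safey El Din and Tr\'ebuchet \cite{ST} bounded numbers of connected components by applying the bihomogeneous B\'ezout theorem to Lagrange systems, and $2^r\binom kr$ is the algebraic degree of quadratically constrained quadratic programming found by Nie and Ranestad \cite{NR}. That a generic linear term keeps a gradient away from zero at infinity is an idea of Broughton \cite{Broughton}; see \cite{DIL} for related semi-algebraic results.
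\end{remark}

The argument proves the following stronger form of Theorem~\ref{the:BK}, in which $s$ may exceed $k$.

\begin{theorem}\label{the:main}
Let $S\subset\R^k$ be defined by $P_1\ge0,\ldots,P_s\ge0$, where the $P_j$ are real polynomials of degree at most $2$. Over any coefficient field, and for $0\le i\le k-1$,
\[
\sum_{n\ge i}b_n(S)\le 1+\sum_{j=1}^{\min\{s,k-i\}}\binom{s}{j}\binom{k}{j-1}2^{j-1}.
\]
\end{theorem}

\begin{corollary}\label{cor:sum}
If moreover $2\le s\le k/2$, then
\[
b(S)\le\frac12\,3^s\binom{k}{s-1}\le\frac32\left(\frac{3ek}{s-1}\right)^{s-1}.
\]
\end{corollary}

Section~\ref{sec:prelim} lists the general theorems that we quote. Section~\ref{sec:proof} proves Theorem~\ref{the:main} and derives Theorem~\ref{the:BK} and Corollary~\ref{cor:sum} from it. Section~\ref{sec:open} shows by an example that the exponent $s-1$ cannot be lowered.

\section{Mathematical Preliminaries}\label{sec:prelim}

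Besides Sard's theorem we use the following standard facts, none of which is specific to quadrics. We write $[t]=\{1,\ldots,t\}$, with $[0]=\emptyset$. The gradient in $\R^k$ is denoted by $\nabla$, and the gradient along a submanifold, for the induced metric, by $\grad$.

\subsection{Some Results from Topology}
Semi-algebraic sets have finite-dimensional homology \cite{BPR06}. Any finitely many closed semi-algebraic subsets of $\R^k$ are subcomplexes of one locally finite triangulation of $\R^k$ \cite{Loj}. So each of them is a retract of an open neighborhood, and the relative Mayer--Vietoris sequence applies to them.

\begin{theorem}[Morse inequalities \cite{Palais}]\label{the:morse}
Let $Z$ be a smooth submanifold of $\R^k$, without boundary and closed as a subset. Let $f:Z\to\R$ be a smooth function whose critical points are non-degenerate, and suppose that $\{|\grad f|\le\eta\}$ is compact for some $\eta>0$. If $c$ is a regular value of $f$, then $b_n(Z,\{f\le c\})$ is at most the number of critical points of index $n$.
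\end{theorem}

In the language of \cite{Palais}, $Z$ is complete, and the compactness hypothesis implies Condition~(C). The inequalities there concern the pairs $(\{f\le c'\},\{f\le c\})$, and one lets $c'\to\infty$.

\subsection{Some Results from Algebraic Geometry}

\begin{theorem}[Hardt triviality; see \cite{BPR06}]\label{the:hardt}
Let $\Phi:N\to\R^k$ be a continuous semi-algebraic map. There is a finite partition of $\R^k$ into semi-algebraic sets $T$ such that, for $a\in T$, some homeomorphism $\Phi^{-1}(T)\cong T\times\Phi^{-1}(a)$ turns $\Phi$ into the projection to $T$.
\end{theorem}

\begin{theorem}[Bihomogeneous B\'ezout theorem; see \cite{MS}]\label{the:bezout}
Consider $k+r$ polynomial equations in $(x,\lambda)\in\C^k\times\C^r$, the $j$-th having degree at most $d_j$ in $x$ and at most $e_j$ in $\lambda$. The number of solutions at which the Jacobian matrix is invertible is at most the coefficient of $\xi^k\zeta^r$ in $\prod_j(d_j\xi+e_j\zeta)$.
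\end{theorem}

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

We first make room for generic linear and constant terms. Let $S$ be as in Theorem~\ref{the:main}.

\begin{lemma}\label{lem:perturb}
There are polynomials $F_1,\ldots,F_s$ of degree at most $2$ such that, for all affine functions $L_1,\ldots,L_s$ with sufficiently small coefficients, the set
\[
S'=\{F_1-L_1\ge0,\ \ldots,\ F_s-L_s\ge0\}
\]
satisfies $b_n(S)\le b_n(S')$ for every $n$.
\end{lemma}

\begin{proof}
Choose a compact $K\subset S$ such that $H_*(K)\to H_*(S)$ is onto, and an open $U\supset S$ that retracts to $S$. It suffices to arrange that $K\subset S'\subset U$, for then this surjection factors through $H_*(S')$.

Take $R>0$ with $|x|<R$ on $K$. The compact set $\{|x|\le2R\}\setminus U$ misses $S$, so on it $\min_jP_j\le-2\eps R^2$ for some $\eps>0$. Put $F_j=P_j+\eps(R^2-|x|^2)$. Then $F_j-L_j=P_j+G_j$, where $G_j=\eps(R^2-|x|^2)-L_j$. For small $L_j$,
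\[
G_j>0\ \text{ on }K,\qquad G_j<0\ \text{ for }|x|\ge2R,\qquad G_j<2\eps R^2\ \text{ for }|x|\le 2R.
\]
The first inequality gives $K\subset S'$. By the second, a point of $S'$ with $|x|\ge2R$ lies in $S$. By the third, a point of $S'$ with $|x|\le2R$ has $\min_jP_j>-2\eps R^2$, and so lies in $U$.
\end{proof}

Next we reduce to a single inequality on a zero set.

\begin{lemma}\label{lem:MV}
For real polynomials $Q_1,\ldots,Q_s$ and $J\subset[s]$, put $A_t=\{Q_t\ge0\}$ and $Z_J=\{x\in\R^k\mid Q_j(x)=0\text{ for all }j\in J\}$. For every $n$,
\[
b_n(\R^k,A_1\cap\cdots\cap A_s)\le\sum_{t=1}^s\ \sum_{J\subset[t-1]}b_n(Z_J,Z_J\cap A_t).
\]
\end{lemma}

\begin{proof}
Write $\beta_t(V)=b_n(V,V\cap A_t)$ for closed semi-algebraic $V\subset\R^k$. By the exact sequences of triples in the filtration $\R^k\supset A_1\supset A_1\cap A_2\supset\cdots$, the left side is at most $\sum_t\beta_t(A_1\cap\cdots\cap A_{t-1})$. The relative Mayer--Vietoris sequence for the cover of $V$ by $\{Q_j\ge0\}$ and $\{Q_j\le0\}$ gives
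\[
\beta_t(V\cap A_j)\le\beta_t(V)+\beta_t(V\cap\{Q_j=0\}).
\]
Applying this for $j=1,\ldots,t-1$ in turn, we get $\beta_t(A_1\cap\cdots\cap A_{t-1})\le\sum_{J\subset[t-1]}\beta_t(Z_J)$.
\end{proof}

It remains to estimate one term. Call a list of polynomials \emph{regular} if their gradients are linearly independent at each of their common real zeros. The empty list is regular, with zero set $\R^k$.

\begin{proposition}\label{prop:count}
Let $Q_1,\ldots,Q_r,F$ have degree at most $2$, and let $(Q_1,\ldots,Q_r)$ be regular, with zero set $Z\subset\R^k$. For almost every $a\in\R^k$, and then for all but finitely many $c\in\R$, the polynomial $Q=F-\langle a,x\rangle-c$ has the following properties.
\begin{enumerate}
\item The list $(Q_1,\ldots,Q_r,Q)$ is regular.
\item The numbers $b_n(Z,Z\cap\{Q\ge0\})$ vanish for $n>k-r$, and their sum is at most $2^r\binom kr$.
\end{enumerate}
\end{proposition}

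\begin{proof}
We may assume $Z\neq\emptyset$, so that $Z$ is a manifold of dimension $k-r$. Consider the map of $k$-dimensional manifolds
\[
\Phi:Z\times\R^r\to\R^k,\qquad\Phi(x,\lambda)=\nabla F(x)-\sum_j\lambda_j\nabla Q_j(x).
\]
Almost every $a$ is a regular value of $\Phi$ and is interior to one of the sets $T$ of Theorem~\ref{the:hardt}. Fix such an $a$. Its fiber is discrete and semi-algebraic, hence finite. By triviality over $T$, the set $\{|\Phi-a|\le\eta\}$ is compact for small $\eta>0$. Let $f$ be the restriction of $F-\langle a,x\rangle$ to $Z$. As the $\nabla Q_j$ span the normal spaces of $Z$,
\[
|\grad f(x)|=\min_\lambda|\Phi(x,\lambda)-a| .
\]
So $\{|\grad f|\le\eta\}$ is compact, being the projection of a compact set. Also, the critical points of $f$ correspond bijectively to the real solutions of
\begin{equation}\label{eq:lagrange}
Q_1(x)=\cdots=Q_r(x)=0,\qquad\nabla F(x)-\sum_j\lambda_j\nabla Q_j(x)=a .
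\end{equation}

At such a solution let $H$ be the Hessian matrix of $F-\sum_j\lambda_jQ_j$. Its restriction to $T_xZ$, as a bilinear form, is the Hessian of $f$. Since $a$ is a regular value,
\[
d\Phi(v,\mu)=Hv-\sum_j\mu_j\nabla Q_j(x)
\]
is injective on $T_xZ\times\R^r$. Thus $Hv$ is not normal to $Z$ for any non-zero $v\in T_xZ$, which says that $x$ is non-degenerate. The Jacobian matrix of \eqref{eq:lagrange} has the same kernel as $d\Phi$, so it is invertible. By Theorem~\ref{the:bezout}, the number of critical points is at most the coefficient of $\xi^k\zeta^r$ in $(2\xi)^r(\xi+\zeta)^k$, which is $2^r\binom kr$.

Now let $c$ be any regular value of $f$. Then (1) holds. Theorem~\ref{the:morse}, applied to $-f$ and $-c$, gives (2), because no index exceeds $\dim Z=k-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Take $F_1,\ldots,F_s$ from Lemma~\ref{lem:perturb}. We choose $Q_t=F_t-L_t$ for $t=1,\ldots,s$ in turn, keeping all sublists regular. At step $t$ we take $L_t=\langle a,x\rangle+c$ small enough for Lemma~\ref{lem:perturb}, and such that the conclusions of Proposition~\ref{prop:count} hold, with $F=F_t$, for each of the finitely many lists $(Q_j)_{j\in J}$, $J\subset[t-1]$. By (1), all sublists of $(Q_1,\ldots,Q_t)$ are again regular.

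Let $S'=\{Q_1\ge0,\ldots,Q_s\ge0\}$. Lemma~\ref{lem:perturb} and the exact sequence of the pair $(\R^k,S')$ give the first inequality below. Lemma~\ref{lem:MV} and Proposition~\ref{prop:count}(2) give the second:
\[
\sum_{n\ge i}b_n(S)\ \le\ 1+\sum_{n>i}b_n(\R^k,S')\ \le\ 1+\sum_{t=1}^s\ \sum_{\substack{J\subset[t-1]\\ |J|<k-i}}2^{|J|}\binom{k}{|J|}.
\]
The pairs $(t,J)$ with $|J|=j-1$ correspond to the $j$-element subsets $J\cup\{t\}$ of $[s]$. There are $\binom sj$ of them, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:BK}]
Let $m=\min\{s,k-i\}\ge1$. By Pascal's rule,
\[
\frac12\sum_{j=0}^m\binom sj\binom{k+1}j2^j
=\frac12+\sum_{j=1}^m\binom sj\binom kj2^{j-1}+\sum_{j=1}^m\binom sj\binom k{j-1}2^{j-1}.
\]
The first sum on the right is at least $sk\ge1$, so this number exceeds the bound of Theorem~\ref{the:main}. If $s\le k/2$, then $\binom{k+1}j\le\binom{k+1}s$ for $j\le s$. The second assertion now follows from $\sum_j\binom sj2^j=3^s$ and $\binom Ns\le(eN/s)^s$.
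\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
In the same way, Theorem~\ref{the:main} with $i=0$ gives $b(S)\le1+\frac12(3^s-1)\binom k{s-1}$. It remains to use $2\le\binom k{s-1}\le(ek/(s-1))^{s-1}$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

Basu and Kettner conjectured in \cite{BK} that the exponent $s$ in Theorem~\ref{the:BK} is optimal, and asked for an example attaining it. Corollary~\ref{cor:sum} shows that for fixed $s$ there is none. The exponent $s-1$ is attained, even by a single Betti number. The example below follows Agrachev's idea \cite{Agrachev} of studying $S$ through positive combinations of its inequalities.

\begin{example}\label{eg:sharp}
Let $s,n\ge2$ and $k=2n(s-1)$. Use coordinates $x_{p,m},y_{p,m}$, where $p\in[s-1]$ and $m\in[n]$. Define $S$ by the $s$ inequalities
\[
q_p:=\sum_mx_{p,m}y_{p,m}\ge1\quad(p\in[s-1]),\qquad g:=\sum_{p,m}m\,x_{p,m}y_{p,m}\le0 .
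\]
We claim that $b_d(S)\ge n^{s-1}$ for $d=(n-1)(s-1)-1$. By the universal coefficient theorem it suffices to prove this over $\Q$.

For $\mu\in[n]^{s-1}$ put
\[
g_\mu=g-\sum_p\mu_pq_p=\sum_{p,m}(m-\mu_p)\,x_{p,m}y_{p,m},\qquad W_\mu=\{g_\mu<0\}\supset S .
\]
The set $W_\mu$ deformation retracts to the unit sphere $\Sigma_\mu$ in the sum of the negative eigenspaces of $g_\mu$. This sum is spanned by one line from each $(x_{p,m},y_{p,m})$-plane with $m\ne\mu_p$, so $\dim\Sigma_\mu=d$.

Define a map $W_\mu\to S$ as follows. First rescale a point by a positive factor so that $g_\mu=-\sum_p\mu_p$. Then, for each $p$, set $x_{p,\mu_p}=1$ and choose $y_{p,\mu_p}$ so that $q_p=1$. This leaves $g_\mu$ unchanged, so $g=0$ at the new point. The composite $W_\mu\to S\subset W_\mu$ is homotopic to the identity along straight segments. Hence a generator of $\tilde H^d(W_\mu;\Q)$ restricts to a non-zero class $\omega_\mu\in\tilde H^d(S;\Q)$.

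Changing the signs of both $x_{p,m}$ and $y_{p,m}$ preserves $S$ and $W_\mu$. On $\Sigma_\mu$ this involution is the identity if $m=\mu_p$, and a reflection otherwise. So it fixes $\omega_\mu$ in the first case and negates it in the second. The $n^{s-1}$ classes $\omega_\mu$ are therefore simultaneous eigenvectors with distinct systems of eigenvalues. They are linearly independent, which proves the claim.
\end{example}

By adding unused variables we see that, for $s\ge2$ and $k\ge4(s-1)$, the largest possible values of $\max_ib_i(S)$ and of $b(S)$ both lie between
\[
\left\lfloor\frac{k}{2(s-1)}\right\rfloor^{s-1}\qquad\text{and}\qquad\frac32\left(\frac{3ek}{s-1}\right)^{s-1}.
\]
We do not know the right constant in the base. Basu and Kettner also asked for a tighter bound on $b_0(S)$. Our argument does not separate $b_0(S)$ from $b(S)$. To do so one would have to count the critical points of index one in Proposition~\ref{prop:count}, and B\'ezout's theorem gives no information about indices.

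\end{document}
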